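# Sharp limits on the transmission coefficient: A quantitative sequel to the Geissler test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Geissler test diagnoses a poor reaction coordinate from the histogram of committor values on a dividing surface. We determine the largest transmission coefficient compatible with any given histogram. We also show that the Grote–Hynes factor supplies a rigorous ceiling for anharmonic barriers and curved surfaces in any dimension. For sufficiently strong memoryless friction, the two ceilings multiply. Parabolic barriers show that the leading constants cannot be improved.

**Contents**

I. Preface
II. Introduction
III. Committors
IV. Friction
V. Committors under friction
VI. Minimal models that reach the bounds
VII. The path ahead

## I. Preface

The retrospective of Bowman *et al.* [1] surveys many subjects and states no single theorem. The contribution to which it returns most often is committor analysis, introduced by Geissler, Dellago and Chandler [2] to explain the failure of transition state theory (TST) for the dissociation of an ion pair in water. We take this as the result to improve. As presented there, the test says that a coordinate is poor. It does not say how wrong the resulting rate must be.

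## II. Introduction

There are two standard explanations for the failure of TST. The dividing surface may ignore an important variable, or solvent friction may turn trajectories back. Our results can be summarized as follows.

> Each mechanism imposes an explicit ceiling on the transmission coefficient, at finite temperature and in any dimension. A committor $p$ contributes a factor $\exp[-\tfrac12\Phi^{-1}(p)^2]$, where $\Phi$ is the standard normal distribution function. Friction contributes the Grote–Hynes factor.

We treat the committor histogram (Sec. III), friction (Sec. IV), their combination (Sec. V), and the models that saturate the bounds (Sec. VI).

We set $k_BT=1$ and use mass-weighted coordinates $x\in\mathbb R^d$. At equilibrium $x$ has density $\rho=e^{-V}$, and the velocity $v$ is an independent standard Gaussian. The potential is smooth and grows at least linearly at infinity.

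Let $S$ be the smooth boundary of a region $D$, with unit normal $n$ pointing into $D$. The TST flux is
$$J=(2\pi)^{-1/2}\int_S\rho\,dS,$$
which we assume finite and positive. We write $\langle\cdot\rangle_S$ for the $\rho$-weighted average over $S$.

Let $h_B$ be the indicator of a product region $B$. The committor at time $t$ and the reactive flux function [3] are
$$p(x)=\mathbb E[h_B(x_t)\mid x_0=x],\qquad \kappa(t)=\sqrt{2\pi}\,\big\langle \mathbb E[(n\cdot v_0)\,h_B(x_t)\mid x_0]\big\rangle_S .$$
The transmission coefficient is the plateau value of $\kappa(t)$. The Geissler histogram is the distribution of $p$ under $\langle\cdot\rangle_S$. The feature of it that matters here is
$$\mathcal H=\big\langle e^{-u^2/2}\big\rangle_S,\qquad u=\Phi^{-1}(p).$$

## III. Committors

A histogram peaked at $p=1/2$ is the accepted signature of a good coordinate. Peters [4] separated its intrinsic width from sampling noise. Mullen, Shea and Peters [5] found that an ion pair still recrosses the $p=1/2$ surface. A recent survey accordingly treats recrossing as a question for a separate calculation [6]. Variational bounds on rates are available [7], but they use trial functions throughout configuration space. We know of no earlier bound that uses the histogram on a single surface.

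The link is that a nearly certain outcome cannot be strongly correlated with the initial velocity.

**Theorem 1.** *For any dynamics with Maxwellian initial velocities,*
$$\kappa(t)\le\mathcal H\le(2P_{\rm dis})^{\pi/4},\tag{1}$$
*where $P_{\rm dis}=2\langle p(1-p)\rangle_S$ is the probability that two independent shots from the same point have different outcomes.*

*Proof.* We use a classical Gaussian estimate of Neyman–Pearson type. Let $\varphi=\Phi'$, let $G$ be standard normal, and let $Y\in[0,1]$ have mean $\Phi(u)$. Then
$$\mathbb E[GY]=\mathbb E[(G+u)Y]-u\Phi(u)\le\mathbb E(G+u)_+-u\Phi(u)=\varphi(u).\tag{2}$$
The cases $u=\pm\infty$ are trivial. Apply this at fixed $x_0$ with $G=n\cdot v_0$ and $Y=h_B(x_t)$, and average over $S$. This gives the first inequality.

For the second, a centered square has no more Gaussian measure than the centered disc of equal area. This is Pólya's inequality [8], $(2\Phi(u)-1)^2\le1-e^{-2u^2/\pi}$. It rearranges to $e^{-u^2/2}\le[4p(1-p)]^{\pi/4}$, and Jensen's inequality finishes the proof. ∎

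The proof applies equally if the outcome is defined by which basin is reached first.

The quantity $u^2/2$ acts as a hidden barrier. A frictionless particle launched an energy $\Delta$ below the top of a one-dimensional barrier has $u^2/2=\Delta$ and $\kappa=e^{-\Delta}$, so equality holds. A flat histogram forces $\kappa\le1/\sqrt2$. A histogram with no weight between $0.05$ and $0.95$ forces $\kappa<0.26$.

## IV. Friction

A surface can pass the Geissler test and still be recrossed. The usual description is the generalized Langevin equation,
$$\ddot x=-\nabla V(x)-\int_0^t\Gamma(t-s)\dot x_s\,ds+R_t,\qquad \Gamma(t)=2\gamma\delta(t)+\int_{(0,\infty)}\cos(\Omega t)\,\nu(d\Omega).\tag{3}$$
Here $\gamma\ge0$ and $\nu$ is a finite positive measure. The noise $R$ is centered Gaussian with covariance $\Gamma(t-s)I$, independent of the initial state.

For a parabolic barrier of frequency $\omega$, Kramers [9] and Grote and Hynes [10] obtained
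$$\kappa_{\rm GH}=\frac\lambda\omega,\qquad \lambda^2+\gamma\lambda+\int\frac{\lambda^2\,\nu(d\Omega)}{\lambda^2+\Omega^2}=\omega^2,\qquad\lambda>0.\tag{4}$$
Pollak [11] recognized this as TST for the unstable normal mode of the system and a harmonic bath. Pollak, Tucker and Berne [12] used that mode to bound rates over anharmonic barriers in one dimension, and optimized planar surfaces extend the approach to several dimensions [13]. Rigorous Eyring–Kramers laws with inertia concern the low-temperature limit [14]. For overdamped motion, De Ponti and Mondino [15], sharpening an argument of Ledoux, bounded the probability of leaving an arbitrary set by its weighted surface area.

The next theorem allows inertia, memory and curved surfaces together. For $\omega>0$, let $V_\omega$ be the largest function below $V$ for which $V_\omega+\omega^2|x|^2/2$ is convex. It is continuous and grows at least linearly. We have $V_\omega(x)=V(x)$ whenever some inverted paraboloid of curvature $\omega^2$ lies below $V$ and touches it at $x$. In particular, $V_\omega=V$ if $\nabla^2V\succeq-\omega^2I$.

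**Theorem 2.** *For the equilibrium dynamics (3), every surface $S$, and all $\omega,t>0$,*
$$\int_0^t\kappa(s)\,ds\le\frac{\mathbb P(x_0\notin D,\ x_t\in D)}{J}\le\big\langle e^{V-V_\omega}\big\rangle_S\;\ell(t),\tag{5}$$
*where*
$$\ell(t)=\kappa_{\rm GH}\,t+\frac2\omega\operatorname{arccosh}\frac1{\kappa_{\rm GH}}.\tag{6}$$
*For memoryless friction ($\nu=0$) one may instead take*
$$\ell(t)=\omega^{-1}\operatorname{arccosh}c(t),\tag{7}$$
*where $\ddot c+\gamma\dot c=\omega^2c$, $c(0)=1$ and $\dot c(0)=0$.*

Thus, if $V_\omega=V$ on $S$,
$$\frac1t\int_0^t\kappa(s)\,ds\le\kappa_{\rm GH}\Big[1+\frac{2\ln(2/\kappa_{\rm GH})}{\lambda t}\Big].\tag{8}$$
The correction decays on the molecular time scale $1/\lambda$, up to a logarithm, and does not involve the dimension.

The idea is to join $x_0$ to $x_t$ by a slower path and apply TST to that path. Pollak's normal mode is slow, but its distribution is a Gaussian blur of $\rho$. We remove the blur with the heat-flow map of Kim and Milman [16], whose Lipschitz estimates are by now standard [17]. Interpolating between two random points along a path of fixed distribution goes back to Maurey and Pisier [18].

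We need one result of Brascamp and Lieb [19, Theorem 5.1]. If a Gaussian density is multiplied by a log-concave function and renormalized, then for $r\ge1$ the $r$th absolute central moment of any linear function does not increase.

**Lemma.** *Let $U=V_\omega$. Let $z_s$, $0\le s\le T$, be a continuous, piecewise $C^1$ random path. Suppose that for each $s$ there is a vector $X_s$ of density $\rho$ such that $(z_s-X_s,\dot z_s)$ is independent of $X_s$ and is centered Gaussian with covariance*
$$\begin{pmatrix}a&\dot a/2\\ \dot a/2&b\end{pmatrix}\otimes I .$$
*Here $a(s)<\omega^{-2}$ is continuous and piecewise $C^1$, $a(0)=a(T)=0$, and $b(s)$ is piecewise continuous. Then, for smooth $f$ of compact support,*
$$\mathbb E|f(z_T)-f(z_0)|\le\sqrt{\frac2\pi}\int_0^Tm\,ds\int|\nabla f|\,e^{-U}dx,\tag{9}$$
*where*
$$m^2=\frac b{1-\omega^2a}+\frac{\omega^2\dot a^2}{4(1-\omega^2a)^2}.$$

*Proof.* Add to the whole path one independent Gaussian vector of small variance $\varepsilon$. This replaces $a$ by $a+\varepsilon$, which we again call $a$, so that $\varepsilon\le a<\omega^{-2}$.

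Let $e^{-U_a}$ be the convolution of $e^{-U}$ with $N(0,aI)$. Define a *reference law* in which $X_s$ has density proportional to $e^{-U}$ and the Gaussian variables are unchanged. Under this law, the density of $X$ given $z$ is proportional to
$$\exp\big[-U(X)-|X-z|^2/2a\big].$$
This is a Gaussian of variance $a/(1-\omega^2a)$ times a log-concave function. Differentiating the convolution gives
$$\nabla U_a=\frac{z-\mathbb E[X|z]}a,\qquad\nabla^2U_a=\frac Ia-\frac{\operatorname{Cov}(X|z)}{a^2}.$$
The Brascamp–Lieb inequality with $r=2$ then yields
$$-\frac{\omega^2}{1-\omega^2a}\,I\preceq\nabla^2U_a\preceq\frac Ia .$$

The flow $\partial_aT_a=\frac12\nabla U_a(T_a)$, with $T_\varepsilon$ the identity, therefore consists of global diffeomorphisms. The heat equation is its continuity equation, so $T_a$ carries $e^{-U_\varepsilon}$ to $e^{-U_a}$. Integrating the lower Hessian bound shows that
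$$\|DT_a^{-1}\|\le(1-\omega^2a)^{-1/2}.$$

Put $y_s=T_{a(s)}^{-1}(z_s)$. Then
$$\frac d{ds}f(y_s)=w\cdot\Big(\dot z-\frac{\dot a}2\nabla U_a(z)\Big),\qquad w=(DT_a^{-1})^{\mathsf T}\nabla f(y_s),$$
and $w$ depends only on $s$ and $z$. Since $\rho\le e^{-U}$, the mean absolute value of this derivative is at most $\int e^{-U}$ times its mean absolute value under the reference law. We compute the latter.

Write $\dot z=(\dot a/2a)(z-X)+\eta$. The vector $\eta$ is Gaussian with variance $b-\dot a^2/4a$ and is independent of $(X,z)$. Hence
$$\dot z-\frac{\dot a}2\nabla U_a(z)=\eta-\frac{\dot a}{2a}\big(X-\mathbb E[X|z]\big).$$
Apply Brascamp–Lieb with $r=1$ to $(X,\eta)$ given $z$, omitting $\eta$ if it vanishes. The comparison Gaussian for the displayed vector has variance
$$b-\frac{\dot a^2}{4a}+\frac{\dot a^2}{4a(1-\omega^2a)}=(1-\omega^2a)\,m^2 .$$
The conditional mean of $|df(y_s)/ds|$ is therefore at most
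$$\sqrt{2/\pi}\;m\,\sqrt{1-\omega^2a}\;|w|\le\sqrt{2/\pi}\;m\,|\nabla f(y_s)| .$$

Under the reference law, $y_s$ has density proportional to $e^{-U_\varepsilon}$. Average over $z$ and integrate over $s$, noting that $y=z$ at both ends. Letting $\varepsilon\to0$ gives (9). ∎

*Proof of Theorem 2.* Counting signed crossings of $S$ along a stationary trajectory gives the reactive flux identity [3],
$$J\int_0^t\kappa(s)\,ds=\mathbb E\big[(h_D(x_t)-h_D(x_0))\,h_B(x_t)\big].$$
This implies the first inequality in (5).

For the second it suffices to show that, for smooth $f$ of compact support,
$$\mathbb E|f(x_t)-f(x_0)|\le\sqrt{2/\pi}\;\ell(t)\int|\nabla f|\,e^{-U}dx.\tag{10}$$
Indeed, if $\int_Se^{-U}dS$ is finite, we approximate $h_D$ by mollification and cutoff. The integral on the right then tends to $\int_Se^{-U}dS$. By stationarity, the left side tends to $2\,\mathbb P(x_0\notin D,x_t\in D)$.

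*Step 1: finite baths.* Suppose $\Gamma(t)=\sum_jK_j\cos\Omega_jt$. Equation (3) then follows from Hamiltonian dynamics with oscillators $q_j$ of energy [20]
$$\tfrac12K_j\big(|q_j-x|^2+|\dot q_j|^2/\Omega_j^2\big).$$
At equilibrium, $q_j-x$, $\dot q_j$ and $v$ are independent Gaussians, also independent of $x$. Their variances are $1/K_j$, $\Omega_j^2/K_j$ and $1$.

Write $k=\kappa_{\rm GH}$ and define
$$w_j=\frac{k^2K_j}{\lambda^2+\Omega_j^2},\qquad\xi=\sum_jw_j(q_j-x),\qquad z=x+\xi .$$
Equation (4) says that $\sum_jw_j=1-k^2$, so $\dot z=k^2v+\sum_jw_j\dot q_j$. The variances of $\xi$ and $\dot z$ are
$$\sigma^2=\sum_j\frac{w_j^2}{K_j},\qquad b=k^4+\sum_j\frac{w_j^2\Omega_j^2}{K_j}.$$
They satisfy $b+\lambda^2\sigma^2=k^4+k^2\sum_jw_j=k^2$. Since $\lambda=k\omega$ and $b\ge k^4$,
$$b=k^2(1-\omega^2\sigma^2),\qquad1-\omega^2\sigma^2\ge k^2.\tag{11}$$

Join $x_0$ to $x_t$ in three pieces.

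1. Follow $x_0+\theta\xi_0$ for $0\le\theta\le1$, taking $X=x_0$. Here $a=\theta^2\sigma^2$ and the velocity has variance $\sigma^2$, so $m=\sigma/(1-\omega^2\sigma^2\theta^2)$. By (11), its integral is $\omega^{-1}\operatorname{artanh}(\omega\sigma)\le\omega^{-1}\operatorname{arccosh}(1/k)$.
2. Follow $x_s+\xi_s$ for $0\le s\le t$, taking $X=x_s$. Here $a=\sigma^2$ is constant, and (11) gives $m=k$.
3. Follow $x_t+(1-\theta)\xi_t$, which contributes the same amount as the first piece.

The Lemma gives (10) with $\ell$ as in (6).

*Step 2: general kernels.* We take two successive limits. First approximate $\nu$ weakly by finite sums of point masses. Then approximate $2\gamma\delta(t)$ by $\gamma Ne^{-N|t|}$ with $N\to\infty$. In each limit $\lambda$ converges, and $\bar\Gamma(t)=\int_0^t\Gamma$ converges boundedly on compact time intervals, except possibly at $t=0$.

Integrated twice, Eq. (3) reads
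$$x_t=x_0+tv_0-\int_0^t(t-s)\nabla V(x_s)\,ds-\int_0^t\bar\Gamma(t-s)(x_s-x_0)\,ds+Z_t,$$
where $Z$ is the twice-integrated noise. We have $\mathbb E|\dot x_s|^2\le d$ and $\mathbb E|\dot Z_s|^2=2d\int_0^s\bar\Gamma$, so the paths $(x,Z)$ are tight in the uniform topology. The covariance of $Z$ converges. Every limit point thus solves the limiting equation, whose solution is unique because $\nabla V$ is locally Lipschitz. Stationarity and (10) pass to the limit.

*Step 3: memoryless friction.* Now $R=\sqrt{2\gamma}\,\dot W$, with $W$ a Brownian motion. The response function of the parabolic barrier is
$$g(s)=\frac{e^{\lambda s}-e^{-(\lambda+\gamma)s}}{2\lambda+\gamma}.$$
It is increasing, and $c=\dot g+\gamma g$ and $\dot c=\omega^2g$. Consequently,
$$g(s)^2+2\gamma\int_0^sg^2=\frac{c(s)^2-1}{\omega^2},\qquad c(t)=c(s)c(t-s)+\omega^2g(s)g(t-s).\tag{12}$$

Put $F_r=\nabla V(x_r)+\omega^2x_r$ and define
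$$Y_s^-=x_0+\int_0^sg(r)F_r\,dr,\qquad Y_s^+=x_t+\int_s^tg(t-r)F_r\,dr .$$
Variation of constants gives
$$Y_s^+=c(t-s)x_s+g(t-s)v_s+\sqrt{2\gamma}\int_s^tg(t-r)\,dW_r .$$
By time-reversal symmetry, $Y_s^-=c(s)x_s-g(s)v_s$ plus Gaussian noise of variance $2\gamma\int_0^sg^2$. The two noises, $x_s$ and $v_s$ are mutually independent.

For a coefficient vector $e=(\alpha,\beta)$, write $e\cdot Y=\alpha Y_s^-+\beta Y_s^+$. With $C=c(t)$, define
$$L(e)=\alpha c(s)+\beta c(t-s),\qquad Q(e,e')=\alpha\alpha'+\beta\beta'+C(\alpha\beta'+\beta\alpha').$$
By (12), the variables $e\cdot Y$ given $x_s$ are jointly Gaussian. Their means are $L(e)x_s$, and their covariances are $[L(e)L(e')-Q(e,e')]/\omega^2$.

Choose $e(s)$ proportional to $(g(t-s),g(s))$ and normalized by $L(e)=1$. The path $z_s=e\cdot Y$ runs from $x_0$ to $x_t$. Since $\alpha g(s)=\beta g(t-s)$, the force cancels from its derivative, leaving $\dot z=\dot e\cdot Y$. The same relation, used in the derivative of $L(e)=1$, gives $L(\dot e)=0$.

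The Lemma therefore applies with $X_s=x_s$ and
$$1-\omega^2a=Q(e,e)>0,\qquad\omega^2\dot a/2=-Q(e,\dot e),\qquad\omega^2b=-Q(\dot e,\dot e).$$
It follows that
$$\omega^2m^2=\frac{Q(e,\dot e)^2-Q(e,e)Q(\dot e,\dot e)}{Q(e,e)^2}=\frac{(C^2-1)(\alpha\dot\beta-\beta\dot\alpha)^2}{Q(e,e)^2}.$$
The ratio $r=\beta/\alpha=g(s)/g(t-s)$ increases from $0$ to $\infty$. Hence
$$\int_0^tm\,ds=\frac{\sqrt{C^2-1}}\omega\int_0^\infty\frac{dr}{1+2Cr+r^2}=\frac{\operatorname{arccosh}C}\omega,$$
which proves (7). ∎

At $\gamma=0$, Eq. (7) is $\ell=t$, the TST bound. As $\gamma\to\infty$ with $t/\gamma$ fixed, $c\to e^{\omega^2t/\gamma}$ and we recover the constant of Ref. [15]. Equation (7) gives the optimal constant at every friction in between.

A model ion pair illustrates the role of $V_\omega$. Let $V$ depend only on $r=|x|$, let $S$ be the sphere $r=r^*$, and suppose that
$$V(r)\ge V(r^*)-\tfrac12\omega^2(r-r^*)^2 .$$
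No plane encloses the contact pair, and the repulsive core may have very negative Hessian eigenvalues. Nevertheless, $|y-x|\ge\big||y|-r^*\big|$ for $x\in S$. A paraboloid of curvature $\omega^2$ therefore supports $V$ at every point of $S$, and (8) holds.

## V. Committors under friction

A misplaced surface in a viscous solvent should suffer both penalties. For overdamped motion this follows from the reverse isoperimetric inequality of Bakry and Ledoux [21], which bounds $|\nabla p|$ by a multiple of $\varphi(u)$. With inertia, one can cancel a change in the initial velocity by steering the noise, as in Refs. [22, 23]. We use that method, with a steering force chosen to give exactly the Kramers constant.

**Theorem 3.** *Suppose that $\nu=0$, that $3\gamma^2\ge4\omega^2$, and that*
$$-\omega^2I\preceq\nabla^2V\preceq(\omega^2+\gamma^2/2)I .$$
*Then, for every surface and every $t>0$,*
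$$\kappa(t)\le\sqrt{\frac\lambda{\lambda+\gamma\tanh(\lambda t/2)}}\;\mathcal H.\tag{13}$$
*The prefactor tends exponentially fast to $\sqrt{\lambda/(\lambda+\gamma)}=\kappa_{\rm GH}$.*

Any potential with bounded Hessian meets these conditions at sufficiently large friction.

*Proof.* Fix $x_0\in S$, with normal $n$. Define
$$\Lambda=\lambda+\gamma/2,\qquad\theta=1-2\lambda/\Lambda,\qquad A_s=\tfrac14\gamma^2I-\nabla^2V(x_s).$$
We have $\Lambda^2=\omega^2+\gamma^2/4$. The hypotheses say that $0\le\theta<1$ and $\|A_s\|\le\Lambda^2$.

Let $\zeta$ solve
$$\ddot\zeta+2\lambda\dot\zeta=\theta A_s\zeta,\qquad\zeta_0=0,\quad\dot\zeta_0=n .$$
Equivalently,
$$\dot\zeta_s=e^{-2\lambda s}n+\theta\int_0^se^{-2\lambda(s-r)}A_r\zeta_r\,dr .$$
Iterating this equation bounds $|\zeta|$ and $|\dot\zeta|$ by the scalar solution with $A=\Lambda^2$ and by its derivative. That solution is $(2/\gamma)e^{-\lambda s}\sinh(\gamma s/2)$. Therefore
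$$|\dot\zeta_s|+\Lambda|\zeta_s|\le e^{(\gamma/2-\lambda)s}.\tag{14}$$

Set $\chi_s=1-e^{-\lambda(t-s)}$ and $\delta_s=\chi_se^{-\gamma s/2}\zeta_s$. Then $\delta_0=\delta_t=0$ and $\dot\delta_0=\chi_0n$. The force that produces this displacement in the linearized dynamics is
$$\psi=\ddot\delta+\gamma\dot\delta+\nabla^2V(x_s)\,\delta=e^{-\gamma s/2}\Big\{\chi\big[-2\lambda\dot\zeta-(1-\theta)A\zeta\big]+2\dot\chi\dot\zeta+\ddot\chi\zeta\Big\}.$$
Now $(1-\theta)\Lambda^2=2\lambda\Lambda$, $\dot\chi=-\lambda(1-\chi)$ and $\ddot\chi=-\lambda^2(1-\chi)$. The expression in braces thus has norm at most $2\lambda(|\dot\zeta|+\Lambda|\zeta|)$. By (14),
$$|\psi_s|\le2\lambda e^{-\lambda s}.$$

The force $\psi_s$ depends only on the trajectory up to time $s$. Hence
$$N=\frac1{\chi_0\sqrt{2\gamma}}\int_0^t\psi_s\cdot dW_s$$
is an Itô integral, and its quadratic variation obeys
$$[N]\le\frac{\lambda(1-e^{-2\lambda t})}{\gamma\chi_0^2}=\frac\lambda\gamma\coth\frac{\lambda t}2=:\tau .$$

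Shifting $v_0$ along $\chi_0n$ and $\dot W$ along $\psi/\sqrt{2\gamma}$ leaves $x_t$ unchanged to first order, because $\delta_t=0$. Integrate by parts in the Gaussian variables $v_0$ and $W$. For $W$, this is the duality between the Malliavin derivative and the Itô integral of a bounded adapted process [24]. We obtain
$$\mathbb E[f(x_t)(n\cdot v_0+N)]=0$$
for every smooth $f$ of compact support, and hence also for $f=h_B$.

Add to $N$ the term $\sqrt{\tau-[N]}\,G$, with $G$ an independent standard normal, and call the sum $\tilde N$. This does not change its correlation with $h_B(x_t)$. Given $v_0$, the exponential martingale identity shows that
$$\mathbb E\,e^{i\vartheta\tilde N}=e^{-\vartheta^2\tau/2}\,\mathbb E\,e^{i\vartheta N+\vartheta^2[N]/2}=e^{-\vartheta^2\tau/2}.$$
So $\tilde N$ is Gaussian with variance $\tau$ and is independent of $v_0$.

It follows that $M=(\tau\,n\cdot v_0-\tilde N)/(1+\tau)$ is centered Gaussian with variance $\tau/(1+\tau)$. By the integration-by-parts identity and (2),
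$$\mathbb E[(n\cdot v_0)h_B(x_t)]=\mathbb E[Mh_B(x_t)]\le\sqrt{\frac\tau{1+\tau}}\;\varphi(u).$$
Averaging over $S$ proves (13). ∎

## VI. Minimal models that reach the bounds

A parabolic barrier with a badly drawn dividing surface saturates these bounds. Its time-dependent transmission coefficient for memoryless friction is known [25]:
$$\kappa_{\rm par}(t)=\frac{\dot c}{\omega\sqrt{c^2-1}}=\frac d{dt}\,\frac{\operatorname{arccosh}c}\omega .$$

**Theorem 4.** *Fix $\omega,t>0$, $\gamma\ge0$, and any probability distribution on $[0,1]$. There are two-dimensional Langevin systems with $\|\nabla^2V\|\le\omega^2$, and dividing surfaces in them, whose histograms converge weakly to this distribution and for which $\kappa(t)\to\kappa_{\rm par}(t)\,\mathcal H$.*

*Proof.* Take
$$V=-\tfrac12\omega^2x_1^2+\tfrac12\varepsilon^2x_2^2,\qquad B=\{x_1>0\},\qquad D=\{x_1>f(\varepsilon x_2)\},$$
with $f$ smooth, bounded and Lipschitz. By (12), the first coordinate at time $t$ is Gaussian, with mean $c(t)x_1$ and variance $\Sigma^2=(c(t)^2-1)/\omega^2$. Its covariance with the initial velocity $v_1$ is $g(t)$. Hence $u=c(t)x_1/\Sigma$ and
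$$\kappa(t)=\frac{g(t)}\Sigma\,\big\langle n_1e^{-u^2/2}\big\rangle_S=\kappa_{\rm par}(t)\,\big\langle n_1e^{-u^2/2}\big\rangle_S .$$
As $\varepsilon\to0$, $n_1\to1$ uniformly. The surface weight in the variable $\xi=\varepsilon x_2$ becomes proportional to $e^{\omega^2f(\xi)^2/2}\varphi(\xi)$.

By weak approximation, we may assume that the desired distribution of $x_1$ has a smooth positive density $P$ on a compact interval. Let $f$ be the increasing map that carries the standard Gaussian to the density proportional to $P(x_1)e^{-\omega^2x_1^2/2}$. This map is bounded and Lipschitz, and it produces the desired histogram.

Finally, make $V$ confining by modifying it for $|x_1|>R$, keeping $\|\nabla^2V\|\le\omega^2$. Trajectories from $S$ reach the modified region before time $t$ with vanishing probability as $R\to\infty$. A diagonal sequence completes the proof. ∎

At $\gamma=0$ we have $\kappa_{\rm par}=1$, so the bound $\kappa\le\mathcal H$ is optimal for every histogram. As $\gamma$ ranges over $[0,\infty)$, $\kappa_{\rm par}(t)$ takes every value in $(0,1]$. Every transmission coefficient in $[0,\mathcal H]$ can therefore be approached, and the histogram alone gives no positive lower bound.

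Since $\kappa_{\rm par}(t)\to\lambda/\omega$, the long-time constant in Theorem 3 is also optimal for every histogram. Taking $f=0$ shows that (7) is optimal at every time. With memory, the same barrier has plateau $\kappa_{\rm GH}$ [10], so the slope in (6) cannot be lowered.

## VII. The path ahead

The Geissler test has an exact quantitative content. A failed test proves that TST overestimates the rate by a factor of at least $1/\mathcal H$. A passed test places no limit on that error. Theorem 2 complements it with a test of the friction model: a time-averaged reactive flux above the ceiling (5) rules out Eq. (3) with the assumed potential and kernel.

Some limits remain. Theorem 2 assumes isotropic friction that does not depend on position, and it controls the time average of $\kappa$. All the results are upper bounds, and at weak friction energy diffusion can make the rate much smaller. We have proved the product form only under the hypotheses of Theorem 3. Whether it holds with memory, at weak friction, or without an upper bound on the Hessian remains open.

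## Disclosure statement

All results are analytical. No simulations or experiments were performed.
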